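\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fan}{\widehat{P}_k}
\DeclareMathOperator{\ex}{ex}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The maximum number of cliques in fan-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fan $\fan$ consists of a path with $k$ edges and a vertex adjacent to all of its vertices. Mubayi and Mukherjee conjectured that the maximum number of triangles in an $n$-vertex $\fan$-free graph is $\lfloor (k-1)/2\rfloor n^2/8+o(n^2)$. We prove this for every $k\ge 3$, and for large $n$ we find the exact maximum and the extremal graphs. We do the same for every larger clique whose maximum number of copies is quadratic in $n$.
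\end{abstract}

\section{Introduction}

We write $v(G)$, $e(G)$ and $\Delta(G)$ for the order, size and maximum degree of a graph $G$, and $\N(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$. The set of neighbors of a vertex $v$ is $N(v)$, and $G[S]$ is the subgraph induced by $S$. The join of $G$ and $H$ is $G\vee H$, and $\overline{K}_m$ is the edgeless graph on $m$ vertices. The path $P_k$ has $k$ edges. The \emph{fan} $\fan=K_1\vee P_k$ is also known as the suspension of $P_k$. A graph is $\fan$-free exactly when each of its neighborhoods induces a $P_k$-free graph.

Alon and Shikhelman \cite{AS} began the systematic study of $\ex(n,H,F)$, the largest value of $\N(H,G)$ over $n$-vertex $F$-free graphs $G$; see \cite{GP} for a survey. Our starting point is the theorem of Erd\H{o}s and Gallai, in the form given to it by Luo.

\begin{theorem}[\cite{EG} for $j=2$, \cite{Luo} in general]\label{luo}
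Let $j\ge 2$, and let $J$ be a graph on $m$ vertices.
\begin{enumerate}
\item[(a)] If $J$ is $P_q$-free, then $\N(K_j,J)\le \frac mq\binom qj$.
\item[(b)] If $2\le c\le m$ and $J$ has no cycle longer than $c$, then $\N(K_j,J)\le\frac{m-1}{c-1}\binom cj$.
\end{enumerate}
\end{theorem}

By part (a), a $\fan$-free graph has $O(n^2)$ triangles. Mubayi and Mukherjee studied the leading constant. Here and below, $t=\lfloor\frac{k-1}{2}\rfloor$, so that $2t+1\le k\le 2t+2$.

\begin{theorem}[\cite{MM}]
For every fixed $k\ge 3$,
\[
\frac{t}{8}n^2-O(n)\le \ex(n,K_3,\fan)\le \frac{k-1}{12}n^2+O(n).
\]
\end{theorem}

\begin{conjecture}[\cite{MM}]\label{conj}
For every fixed $k\ge 3$, we have $\ex(n,K_3,\fan)=tn^2/8+o(n^2)$.
\end{conjecture}

They proved the conjecture for $k=3,4,5$. For $k=3$, Gerbner \cite{Ger1} showed that the exact value is $\lfloor n^2/8\rfloor$ when $n$ is large, and Mukherjee \cite{Muk} extended this to all $n\ge 8$. Hei, Hou and Ma \cite{HHM} obtained the same value for $k=4$ and large $n$. We know of no earlier proof of the conjecture for any $k\ge 6$, and of no exact result for any $k\ge 5$.

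The lower bounds come from the following graphs.

\begin{definition}
Let $\G_{n,k}$ be the family of $n$-vertex graphs $Q\vee\overline{K}_{n-v(Q)}$, where $Q$ is $P_k$-free and $\Delta(Q)\le t$.
\end{definition}

These graphs are $\fan$-free. Indeed, the neighborhood of a vertex outside $Q$ is $Q$. The neighborhood of a vertex of $Q$ has a vertex cover of size at most $t$, so its paths have at most $2t+1\le k$ vertices.

We prove Conjecture \ref{conj} for all $k$. We also show that, for large $n$, every extremal graph belongs to $\G_{n,k}$. This determines the maximum exactly, and in particular gives
\[
\ex(n,K_3,\fan)=\frac t8n^2+\frac{t(t-1)}{12}n+O(1).
\]
Our proof applies equally to $K_r$ for $3\le r\le t+2$. These are precisely the $r\ge3$ for which $\ex(n,K_r,\fan)$ is quadratic.

We build on the method that Gy\H{o}ri, Salia, Tompkins and Zamora \cite{GSTZ} used to count paths in $P_k$-free graphs. They remove a vertex lying in few copies, and conclude that the gap between the extremal number and a construction decreases until it vanishes. This is a form of Simonovits's progressive induction \cite{Sim}, which Gerbner \cite{Ger2} also applied to counting problems. As in the proof of Theorem \ref{luo}(a) given in \cite{GSTZ}, we count cliques one neighborhood at a time. The main new ingredient is a weighted clique bound for a $P_k$-free graph whose high-degree vertices lie in a small set (Lemma \ref{local}). The triangle removal lemma, already used for suspensions in \cite{MM}, supplies these small sets.

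Section \ref{asy} contains the asymptotic result, which includes Conjecture \ref{conj}. The exact results are in Section \ref{exact}. Section \ref{large} treats the cliques with more than $t+2$ vertices.

\section{Asymptotic Results}\label{asy}

From now on $k,r\ge 3$ are fixed, and the constants in the $O$ notation depend only on $k$ and $r$. Put
\[
\lambda=\frac1{r-1}\binom t{r-2},\qquad \mu=\frac1r\binom t{r-1}.
\]

\begin{theorem}\label{main}
For all $k,r\ge 3$,
\[
\ex(n,K_r,\fan)=\frac{\lambda n^2}{4}+o(n^2).
\]
\end{theorem}

For $r=3$ we have $\lambda=t/2$, so this proves Conjecture \ref{conj}.

If $v(Q)=x$ and $\Delta(Q)\le t$, then $\N(K_{r-1},Q)\le\lambda x$ and $\N(K_r,Q)\le \mu x$. Therefore
\begin{equation}\label{g}
\N(K_r,Q\vee\overline K_{n-x})\le g(x):=\lambda x(n-x)+\mu x.
\end{equation}
Equality holds when $Q$ is a disjoint union of copies of $K_{t+1}$, and such a $Q$ is $P_k$-free. Taking $x$ close to $n/2$ gives the lower bound in Theorem \ref{main}. The upper bound follows from Mantel's theorem and the next proposition.

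\begin{proposition}\label{upper}
Every $n$-vertex $\fan$-free graph $G$ has a triangle-free subgraph $L$ such that
\[
\N(K_r,G)\le \lambda e(L)+o(n^2).
\]
\end{proposition}

We will repeatedly use the following consequence of Theorem \ref{luo}(a):
\begin{equation}\label{few}
\text{any $m$ vertices of a $P_k$-free graph span at most $2^km$ nonempty cliques.}
\end{equation}

We begin with two lemmas about $P_k$-free graphs. The case $\ell=0$ of the first one is close to the bounds of Gy\'arf\'as, Rousseau and Schelp \cite{GRS} for paths in bipartite graphs.

\begin{lemma}\label{hubs}
Let $J$ be a $P_k$-free graph and $S\subseteq V(J)$. Let $a\ge1$ and $\ell\ge0$ satisfy $a+\ell=t+1$. Suppose that $R_1,\dots,R_m$ are vertex-disjoint paths with $\ell$ edges in $J-S$, and that each $R_i$ has an end vertex $w_i$ with at least $a$ neighbors in $S$. Then $m\le a|S|$.
\end{lemma}

\begin{proof}
Consider the bipartite subgraph of $J$ between $S$ and $\{w_1,\dots,w_m\}$. As long as some vertex of $S$ has degree at most $a$ in it, delete this vertex together with its neighbors. If $m>a|S|$, then some $w_i$ survives. Every surviving $w_i$ has kept all its neighbors in $S$, and every surviving vertex of $S$ has degree at least $a+1$.

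We can therefore greedily build an alternating path through $a+1$ of the $w_i$ and $a$ vertices of $S$. Extend it at both ends along the corresponding paths $R_i$. The resulting path has $2a+1+2\ell=2t+3\ge k+1$ vertices, a contradiction.
\end{proof}

\begin{lemma}\label{local}
Let $J$ be a $P_k$-free graph whose vertex set is partitioned into $S$ and $W$, with $\Delta(J[W])\le t$. Then
\[
\sum_K\frac1{|K\cap S|+1}\le\lambda|W|+O(|S|),
\]
where the sum is over the $(r-1)$-vertex cliques $K$ of $J$ that meet $W$.
\end{lemma}

\begin{proof}
For $w\in W$, let $a(w)$ be the number of neighbors of $w$ in $S$. Let $\ell(w)$ be the number of edges of a longest path of $J[W]$ starting at $w$. Call a component of $J[W]$ \emph{bad} if it contains a vertex $w$ with $a(w)\ge1$ and $a(w)+\ell(w)>t$.

In each bad component choose such a vertex $w$, and group the components by the value $a=\min(a(w),t+1)$. Lemma \ref{hubs}, applied to each group, shows that there are at most $(t+1)^2|S|$ bad components. A component of $J[W]$ has maximum degree at most $t$ and diameter less than $k$, so it has $O(1)$ vertices. By \eqref{few}, only $O(|S|)$ cliques meet a bad component.

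Each clique in the sum meets exactly one component of $J[W]$. It remains to show that a component $D$ which is not bad contributes at most $\lambda v(D)$.

If $D$ is a single vertex $w$, then $a(w)\le t$, and the contribution is at most $\binom t{r-2}/(r-1)=\lambda$. If no edge joins $D$ to $S$, then the contribution is $\N(K_{r-1},D)\le\lambda v(D)$, since $\Delta(D)\le t$.

Now suppose that $v(D)\ge2$ and that some edge joins $D$ to $S$. Let $Z$ be the vertex set of a longest cycle of $D$, or of an edge if $D$ is a tree. Put $c=|Z|$ and $u=v(D)-c$. As $D$ is connected, we have $\ell(w)\ge c-1$ for $w\in Z$ and $\ell(w)\ge c$ for $w\in V(D)\setminus Z$. Some vertex of $D$ has $a(w)\ge1$, and $D$ is not bad, so $c\le t$. It follows that
\[
a(w)\le t-c+1\quad\text{for } w\in Z,\qquad a(w)\le t-c\quad\text{for } w\in V(D)\setminus Z.
\]

Let $n_j$ be the number of cliques in the sum with exactly $j$ vertices in $D$. We claim that, for $1\le j\le r-1$,
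\begin{equation}\label{nj}
n_j\le\frac cj\binom{c-1}{j-1}\binom{t-c+1}{r-1-j}+\frac uj\binom c{j-1}\binom{t-c}{r-1-j}.
\end{equation}
For $j=1$ this follows directly from the bounds on $a(w)$. Let $j\ge2$. By Theorem \ref{luo}(b), the graph $D$ has at most $\binom cj+\frac u{c-1}\binom cj$ cliques of order $j$. At most $\binom cj$ of them lie in $Z$, and each of these has at most $\binom{t-c+1}{r-1-j}$ extensions into $S$. Each of the others has at most $\binom{t-c}{r-1-j}$ extensions, which is not a larger number. Now \eqref{nj} follows from
\[
\binom cj=\frac cj\binom{c-1}{j-1}\qquad\text{and}\qquad \binom cj\le\frac{c-1}j\binom c{j-1}.
\]

The contribution of $D$ is $\sum_j n_j/(r-j)$. Using \eqref{nj}, the inequality $j(r-j)\ge r-1$ and Vandermonde's identity, we obtain
\[
\sum_{j=1}^{r-1}\frac{n_j}{r-j}\le\frac{c}{r-1}\binom t{r-2}+\frac u{r-1}\binom t{r-2}=\lambda v(D).\qedhere
\]
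\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
The removal lemma of Ruzsa and Szemer\'edi \cite{RS} states that an $n$-vertex graph with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges. By \eqref{few}, the graph $G$ has $O(n^2)$ triangles. Hence there is a set $M$ of $o(n^2)$ edges such that $L=G-M$ is triangle-free.

Let $S(v)$ be the set of vertices joined to $v$ by an edge of $M$. If $vw\in E(L)$, then every common neighbor of $v$ and $w$ in $G$ lies in $S(v)\cup S(w)$. Call an edge $vw\in E(L)$ \emph{regular} if
\[
S(v)\cap S(w)=\emptyset,\qquad |S(v)\cap N(w)|\le t,\qquad |S(w)\cap N(v)|\le t.
\]
A regular edge lies in at most $2t$ triangles of $G$.

An edge violating the first condition lies inside some $S(u)$, so by \eqref{few} there are $O(|M|)$ such edges. Next apply Lemma \ref{hubs} to $G[N(v)]$ and $S(v)$, with $a=t+1$ and $\ell=0$. It shows that at most $(t+1)|S(v)|$ edges $vw$ of $L$ satisfy $|S(v)\cap N(w)|>t$. Thus the set $Y$ of all edges of $G$ that are not regular, including those of $M$, has size $o(n^2)$. Write $Y(v)$ and $W(v)$ for the sets of vertices joined to $v$ by edges of $Y$ and by regular edges, respectively.

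Call a copy of $K_r$ \emph{split} if its regular edges form a complete bipartite graph spanning it, with both parts nonempty.

\begin{claim}
Only $o(n^2)$ copies of $K_r$ are not split.
\end{claim}

\begin{proof}
A copy with no regular edge consists of a vertex $v$ and a clique in $Y(v)$. A triangle with exactly one regular edge consists of a vertex $v$ and an edge in $Y(v)$. By \eqref{few}, there are $O(|Y|)$ objects of each kind. A triangle of this kind lies in $O(1)$ copies of $K_r$, because it contains a regular edge.

Consider a copy that has a regular edge and contains no such triangle. Its edges from $Y$ form vertex-disjoint cliques, so its regular edges form a complete multipartite graph with at least two parts. Since $L$ is triangle-free, there are exactly two parts.
\end{proof}

In a split copy $K$, every edge inside a part belongs to $M$, again because $L$ is triangle-free. So if $v$ lies in a part of size $i$, then $K-v$ has $i-1$ vertices in $S(v)$ and all its other vertices in $W(v)$. Give the pair $(K,v)$ weight $1/i$. Each split copy then receives total weight $2$.

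If $w,u\in W(v)$ are adjacent, then $u\in S(w)\cap N(v)$. Hence $\Delta(G[W(v)])\le t$, and Lemma \ref{local} applies to $G[S(v)\cup W(v)]$. Summing over $v$, we find that twice the number of split copies is at most
\[
\sum_v\bigl(\lambda|W(v)|+O(|S(v)|)\bigr)\le2\lambda e(L)+o(n^2).\qedhere
\]
\end{proof}

\section{Exact Results}\label{exact}

In this section $3\le r\le t+2$, so $\lambda>0$. Put
\[
x_n=\frac n2+\frac{\mu}{2\lambda}=\frac n2+\frac{t-r+2}{2r}.
\]
The function in \eqref{g} can be written as $g(x)=\lambda x_n^2-\lambda(x-x_n)^2$.

\subsection{Number of copies of $K_r$ for $r\ge4$}

\begin{theorem}\label{cliques}
Let $4\le r\le t+2$. If $n$ is sufficiently large, then
\[
\ex(n,K_r,\fan)=\max_{m\in\mathbb N}\left\{m\binom{t+1}{r-1}\bigl(n-m(t+1)\bigr)+m\binom{t+1}r\right\}.
\]
The extremal graphs are the graphs $mK_{t+1}\vee\overline K_{n-m(t+1)}$ in which $m(t+1)$ is a multiple of $t+1$ closest to $x_n$.
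\end{theorem}

Let $f(n)$ be the maximum number of copies of $K_r$ in a member of $\G_{n,k}$. By \eqref{g} and its equality case, for large $n$ we have
\begin{equation}\label{f}
\lambda x_n^2-\frac{\lambda(t+1)^2}4\le f(n)\le\lambda x_n^2.
\end{equation}
In particular, $f(n)=\lambda n^2/4+\mu n/2+O(1)$.

Theorem \ref{cliques} is a consequence of the following proposition, which also covers triangles.

\begin{proposition}\label{structure}
Let $3\le r\le t+2$ and let $n$ be sufficiently large. Suppose that $G$ is an $n$-vertex $\fan$-free graph with $\N(K_r,G)\ge f(n)$, in which every vertex lies in at least $\lambda n/4$ copies of $K_r$. Then $G=Q\vee\overline K_{n-v(Q)}$ for a $t$-regular $P_k$-free graph $Q$. If $r\ge4$, then $Q$ is a disjoint union of copies of $K_{t+1}$.
\end{proposition}

\begin{proof}[Proof that Proposition \ref{structure} implies Theorem \ref{cliques}]
We use the deletion argument of \cite{GSTZ}, and we allow $r=3$ for later use. The numbers $\phi(n)=\ex(n,K_r,\fan)-f(n)$ are non-negative integers. Let $n$ be large and let $G$ be an extremal graph on $n$ vertices.

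Suppose that some vertex of $G$ lies in fewer than $\lambda n/4$ copies of $K_r$. By \eqref{f}, we have $f(n)-f(n-1)=\lambda n/2+O(1)$, so deleting this vertex shows that $\phi(n)<\phi(n-1)$. If there is no such vertex, then Proposition \ref{structure} gives $G\in\G_{n,k}$, and so $\phi(n)=0$.

It follows that $\phi(n)=0$ for all sufficiently large $n$. From then on the first case cannot occur, so every extremal graph has the form described in Proposition \ref{structure}. For $r\ge4$ such a graph has $g(v(Q))$ copies of $K_r$, and it remains only to maximize $g$ over the multiples of $t+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
By \eqref{few}, every vertex of $G$ has degree at least $c_0n$, where $c_0=\lambda/2^{k+2}$. Fix $\delta>0$ sufficiently small in terms of $k$ and $r$. All $o$-estimates below are for $n\to\infty$ with $\delta$ fixed, and they are uniform over the vertices.

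By Proposition \ref{upper}, the graph $G$ has a triangle-free subgraph with $n^2/4-o(n^2)$ edges. The Erd\H{o}s--Simonovits stability theorem \cite{Sim} says that such a subgraph differs from a balanced complete bipartite graph in $o(n^2)$ edges. So there is a partition $V(G)=A_0\cup B_0$ into sets of size $n/2+o(n)$ with only $o(n^2)$ non-adjacent pairs between them.

Every neighborhood spans $O(n)$ edges. Hence $|N(v)\cap A_0|\,|N(v)\cap B_0|=o(n^2)$, and one of the two factors is $o(n)$. Put $v$ in $A$ if $|N(v)\cap A_0|\le|N(v)\cap B_0|$, and in $B$ otherwise. A vertex that changes sides has $n/2-o(n)$ non-neighbors on the side opposite to its original one. Thus only $o(n)$ vertices change sides.

Call a neighbor of $v$ \emph{inner} if it lies on the same side of $(A,B)$ as $v$, and \emph{cross} otherwise. We have shown the following.
\begin{itemize}
\item Both $A$ and $B$ have size $n/2+o(n)$, and there are $o(n^2)$ non-adjacent pairs between them.
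\item Every vertex has $o(n)$ inner neighbors, and hence at least $c_0n/2$ cross neighbors.
\end{itemize}
Let $X$ be the set of vertices with more than $\delta n$ non-neighbors on the opposite side. Then $|X|=o(n)$. We call the vertices outside $X$ \emph{typical}.

\begin{claim}\label{degree}
Every vertex has at most $t$ typical inner neighbors.
\end{claim}

\begin{proof}
A vertex $v$ and $t+1$ typical inner neighbors of $v$ would have at least $c_0n/2-(t+1)\delta n\ge t+2$ common neighbors on the opposite side. Then $N(v)$ would contain $K_{t+1,t+2}$, which has a path on $2t+3\ge k+1$ vertices.
\end{proof}

Let $a=\Delta(G[A\setminus X])$ and $b=\Delta(G[B\setminus X])$.

\begin{claim}\label{sum}
We have $a+b\le t$.
\end{claim}

\begin{proof}
By Claim \ref{degree} we have $a,b\le t$, so we may assume that $a,b\ge1$. Let $p$ be the largest integer such that $G[B\setminus X]$ contains at least $(t+2)\delta n$ vertex-disjoint paths on $p$ vertices. Define $q$ in the same way for $G[A\setminus X]$. Since $\delta$ is small, $p,q\ge1$.

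Take $v\in A\setminus X$ together with $a$ typical inner neighbors of $v$. At least $\delta n$ of the paths in $B\setminus X$ are completely joined to these $a+1$ vertices. Linking $a+1$ of these paths through the $a$ neighbors gives a path on $(a+1)p+a$ vertices in $N(v)$. Since $(a-1)(p-1)\ge0$, we get
\[
2(a+p)-1\le(a+1)p+a\le k\le2t+2.
\]
Thus $a+p\le t+1$. By symmetry, $b+q\le t+1$.

Now delete $X$, a maximal family of disjoint paths on $p+1$ vertices in $B\setminus X$, and a maximal family of disjoint paths on $q+1$ vertices in $A\setminus X$. This removes $O(\delta n)$ vertices and, by \eqref{few}, destroys $O(\delta n^2)$ copies of $K_r$. The remainder of $A$ is $P_q$-free. By Theorem \ref{luo}(a), it has at most $\frac{|A|}{i}\binom{q-1}{i-1}$ cliques of order $i$, for every $i\ge1$. The same holds for $B$ with $p$ in place of $q$. Therefore
\begin{align*}
\N(K_r,G)&\le|A||B|\sum_{i=1}^{r-1}\frac{1}{i(r-i)}\binom{q-1}{i-1}\binom{p-1}{r-1-i}+O(\delta n^2)\\
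&\le\frac{n^2}{4(r-1)}\binom{p+q-2}{r-2}+O(\delta n^2).
\end{align*}
On the other hand, $\N(K_r,G)\ge\lambda n^2/4-O(1)$. As $\delta$ is small, this forces $\binom{p+q-2}{r-2}\ge\binom t{r-2}$. Since $1\le r-2\le t$, we conclude that $p+q-2\ge t$. Hence $a+b\le2t+2-(p+q)\le t$.
\end{proof}

\begin{claim}\label{count}
We have
\[
\N(K_r,G)\le\lambda|A||B|+\frac{|A|}r\binom a{r-1}+\frac{|B|}r\binom b{r-1}-\frac{\lambda\delta}2n|X|.
\]
\end{claim}

\begin{proof}
Call a copy of $K_r$ \emph{mixed} if it meets both $A$ and $B$. Distribute a weight of $1$ from each mixed copy equally among its cross edges, of which there are at least $r-1$. Let $\omega(vw)$ be the total weight received by the cross edge $vw$, and put $\sigma(v)=\sum_w\omega(vw)$. A mixed copy that contains $v$ and has $i$ vertices on the side of $v$ contributes $1/i$ to $\sigma(v)$.

Let $X^+$ consist of $X$ and all inner neighbors of vertices of $X$. By Claim \ref{degree}, $|X^+|\le(t+1)|X|$. A vertex outside $X^+$ is typical and has only typical inner neighbors. So if neither end of a cross edge $vw$ is in $X^+$, then $v$ and $w$ have at most $a+b\le t$ common neighbors. In this case $\omega(vw)\le\lambda$.

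Next we show that every vertex $v$, with $d(v)$ cross neighbors, satisfies
\begin{equation}\label{sigma}
\sigma(v)\le\lambda d(v)+o(n).
\end{equation}
By symmetry, let $v\in A$. Let $S$ be its set of inner neighbors, and put $W=(N(v)\cap B)\setminus X^+$. Then $|S|=o(n)$ and $\Delta(G[W])\le t$. By Lemma \ref{local}, the copies avoiding $X^+\cap B$ contribute at most $\lambda d(v)+o(n)$ to $\sigma(v)$.

In any other copy through $v$, each vertex other than $v$ lies in $S$, lies in $X^+$, or is a typical inner neighbor of a vertex of $X^+$. By Claim \ref{degree}, there are $o(n)$ such vertices. Applying \eqref{few} in $G[N(v)]$ shows that there are $o(n)$ such copies. This proves \eqref{sigma}.

Put $\alpha=|A\cap X^+|$ and $\beta=|B\cap X^+|$. Every vertex of $X$ has more than $\delta n$ non-neighbors on the opposite side. Hence the number of mixed copies is at most
\begin{align*}
\lambda(|A|-\alpha)(|B|-\beta)+\sum_{v\in X^+}\sigma(v)
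&\le\lambda(|A||B|+\alpha\beta)-\lambda\delta n|X|+o(n)|X|\\
&\le\lambda|A||B|-(\lambda\delta-o(1))n|X|.
\end{align*}

Finally, consider the copies that are not mixed. By \eqref{few}, each vertex of $X$ lies in $o(n)$ of them. By the definition of $a$ and $b$, at most $\frac{|A|}r\binom a{r-1}+\frac{|B|}r\binom b{r-1}$ of them avoid $X$. Adding these bounds proves the claim.
\end{proof}

We now show that $a=0$ or $b=0$. Suppose that $a,b\ge1$.

If $r\le t+1$, then $2\le r-1\le t$, and Claim \ref{sum} gives $\binom a{r-1}+\binom b{r-1}\le\binom t{r-1}-1$. By Claim \ref{count},
\[
\N(K_r,G)\le\frac{\lambda n^2}4+\Bigl(\mu-\frac1r\Bigr)\frac n2+o(n)<f(n),
\]
a contradiction.

If $r=t+2$, then $\lambda=1/(r-1)$. A copy of $K_r$ in $G-X$ must have exactly $a+1$ vertices in $A$ and $b+1$ vertices in $B$, with $a+b=t$. It therefore has $(a+1)(b+1)\ge r$ cross edges. A cross edge of $G-X$ lies in at most $t=r-2$ triangles of $G-X$, and so in at most one such copy. Only $o(n^2)$ copies meet $X$. Hence $\N(K_r,G)\le n^2/(4r)+o(n^2)<f(n)$, again a contradiction.

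We may thus assume that $b=0$. Claim \ref{count} gives $\N(K_r,G)\le g(|A|)-\lambda\delta n|X|/2$, whereas \eqref{f} gives $\N(K_r,G)\ge g(|A|)-O(1)$. So $X=\emptyset$. In other words, $B$ is independent and $Q=G[A]$ has maximum degree at most $t$.

Every vertex of $Q$ lies in at most $\binom t{r-2}$ copies of $K_{r-1}$ in $Q$. If some vertex lay in fewer, we would have $\N(K_r,G)\le g(|A|)-|B|/(r-1)<f(n)$. So equality holds at every vertex. This forces $Q$ to be $t$-regular. If $r\ge4$, it also forces every neighborhood in $Q$ to be a clique, so that $Q$ is a disjoint union of copies of $K_{t+1}$.

In particular, every vertex of $Q$ lies in a copy of $K_{r-1}$ in $Q$. Suppose that $m$ vertices of $B$ are not completely joined to $A$. Then
\[
f(n)\le\N(K_r,G)\le\N(K_r,Q\vee\overline K_{|B|})-m\le g(|A|)-m.
\]
Thus $m=O(1)$. Some vertex of $B$ is therefore adjacent to all of $A$, and so $Q$ is $P_k$-free. Consequently $Q\vee\overline K_{|B|}$ belongs to $\G_{n,k}$ and has at most $f(n)$ copies of $K_r$. The last display now gives $m=0$, that is, $G=Q\vee\overline K_{|B|}$.
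\end{proof}

\subsection{Number of copies of $K_3$}

For triangles we have $x_n=(3n+t-1)/6$, and $Q$ may have a bounded number of components that are not complete. For a $t$-regular graph $Q$, put
\[
D(Q)=\frac{t(t-1)}6v(Q)-\N(K_3,Q).
\]
Define
\[
\gamma_k(n)=\min\Bigl\{\frac t2(x-x_n)^2+D(Q_0)\Bigr\}.
\]
The minimum is over all $t$-regular $P_k$-free graphs $Q_0$ with at most $(t+1)^3$ vertices, including the graph with no vertices, and all integers $x\equiv v(Q_0)\pmod{t+1}$. For fixed $k$, the number $\gamma_k(n)$ depends only on $n$ modulo $2t+2$, and it is found by a finite computation.

\begin{theorem}\label{triangles}
For every $k\ge3$ and all sufficiently large $n$,
\[
\ex(n,K_3,\fan)=\frac{t(3n+t-1)^2}{72}-\gamma_k(n),
\]
where $0\le\gamma_k(n)\le t(t+1)^2/8$. The extremal graphs are the graphs $(Q_0\cup mK_{t+1})\vee\overline K_{n-x}$, with $x=v(Q_0)+m(t+1)$, for which $(Q_0,x)$ attains the minimum.
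\end{theorem}

\begin{proof}
By Proposition \ref{structure} and the deletion argument following it, every extremal graph has the form $Q\vee\overline K_{n-x}$, where $Q$ is a $t$-regular $P_k$-free graph on $x$ vertices. Such a graph has
\[
g(x)-D(Q)=\frac t2x_n^2-\frac t2(x-x_n)^2-D(Q)
\]
triangles. By \eqref{f}, an extremal graph satisfies $D(Q)\le t(t+1)^2/8$.

The number $3D(Q)$ counts the pairs consisting of a vertex of $Q$ and a non-adjacent pair of its neighbors in $Q$. In particular $D(Q)\ge0$. In a $t$-regular graph, a vertex whose neighborhood is a clique lies in a component $K_{t+1}$. Hence the union $Q_0$ of the non-complete components of $Q$ has at most $3D(Q)\le(t+1)^3$ vertices, and $D(Q_0)=D(Q)$.

Conversely, for large $n$, every pair $(Q_0,x)$ attaining the minimum gives a member of $\G_{n,k}$ with the stated number of triangles. Taking $Q_0$ empty gives the upper bound on $\gamma_k(n)$.
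\end{proof}

\begin{remark}
For $k=3,4$, Theorem \ref{triangles} recovers the value $\lfloor n^2/8\rfloor$ of \cite{Ger1,HHM}. For $k=5,6$, it gives $\max_{m\in\mathbb N}\{3m(n-3m)+m\}$. For larger $k$, the graph $Q_0$ can be necessary. If $t=3$ and $n\equiv3\pmod8$, then the empty choice of $Q_0$ gives $121/24$ in the definition of $\gamma_k(n)$, whereas the triangular prism gives $97/24$.
\end{remark}

\section{The number of copies of $K_r$ for $r>t+2$}\label{large}

If $r\ge k+2$, then $K_r$ contains $\fan$, and so $\ex(n,K_r,\fan)=0$. In the remaining range the extremal number is nearly quadratic, but not quadratic.

\begin{theorem}
If $k\ge3$ and $t+3\le r\le k+1$, then
\[
n^{2-o(1)}\le\ex(n,K_r,\fan)=o(n^2).
\]
\end{theorem}

\begin{proof}
Here $\lambda=0$, so the upper bound is part of Theorem \ref{main}.

Erd\H{o}s, Frankl and R\"odl \cite{EFR} constructed $r$-uniform hypergraphs with $n$ vertices and $n^{2-o(1)}$ edges in which no $3r-3$ vertices contain three edges. In such a hypergraph, two edges that share at least two vertices meet no third edge. After discarding at most $n$ edges, we may therefore assume that any two edges share at most one vertex.

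Replace each edge by a copy of $K_r$. Every triangle of the resulting graph lies in one of these copies, since otherwise three edges would span at most $3r-3$ vertices. Hence every neighborhood induces a disjoint union of copies of $K_{r-1}$. This is $P_k$-free because $r-1\le k$.
\end{proof}

\begin{remark}
Gallai asked for the maximum number of triangles when every neighborhood is required to be a forest. In that problem the analogous construction, with $n^2/8$ triangles, is not optimal: F\"uredi, Goemans and Kleitman \cite{FGK} found graphs with $(2/15-o(1))n^2$ triangles. Lemma \ref{local} fails for forests with long paths, and our method does not settle Gallai's question.
\end{remark}

\end{document}
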